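# Stopping on Energy: Square-root acceleration for exactly invariant Hamiltonian Monte Carlo without Hessian regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A velocity Verlet step preserves the Gibbs measure exactly if its size is chosen so that a discrete energy reaches an exponential threshold. We use such steps in randomized Hamiltonian Monte Carlo and prove accelerated mixing for every target $e^{-U}$ on $\mathbb R^d$ with $U$ $m$-strongly convex and $\nabla U$ $L$-Lipschitz. No regularity of the Hessian is assumed. The chain leaves the target invariant, and each step uses one gradient and polylogarithmically many function values. With $\kappa=L/m$, it reaches total variation accuracy $\varepsilon$ after $\tilde O(\sqrt\kappa\,d^{1/4})$ gradient evaluations from a warm start, and after $\tilde O(\sqrt{\kappa d})$ from a Gaussian at an approximate minimizer. On the same class, Metropolis-adjusted randomized HMC with a fixed step is known to need order $\kappa^{2/3}$, up to logarithms. The proof shows that the rate at which steps end is nearly constant, and applies a virial identity to a smooth path that shadows the Verlet trajectory.

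## 1. Introduction

Consider sampling from $\pi\propto e^{-U}$ on $\mathbb R^d$, where $U$ is $m$-strongly convex with an $L$-Lipschitz gradient, and put $\kappa=L/m$. Hamiltonian dynamics with velocity refreshment relaxes in a time of order $m^{-1/2}$ [4, 5, 6]. On Gaussian targets the Verlet integrator tolerates a step of order $L^{-1/2}d^{-1/4}$, and Hamiltonian Monte Carlo (HMC) costs $\tilde O(\sqrt\kappa\,d^{1/4})$ gradient evaluations [8]. No algorithm can avoid the factor $\sqrt\kappa$ when $d\gtrsim\sqrt\kappa$ [7].

Bou-Rabee [1] asked whether this acceleration survives numerical discretization on the whole class, for kinetic Langevin dynamics and for randomized HMC. He proved that it does when the Hessian is Lipschitz [1, 2]. He also proved that, without this assumption, Metropolis-adjusted randomized HMC with a prescribed step size needs order $\kappa^{2/3}$ gradient evaluations up to logarithms, even from a warm start [2, Theorem 2].

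We answer the question for randomized HMC. Acceleration survives on the whole class, with the Gaussian dimension dependence and with exact invariance, once the size of each Verlet step is allowed to depend on the state.

### 1.1. The sampler and the main result

Let $z=(x,v)$ and $H(z)=U(x)+\frac12|v|^2$. A Verlet step of size $h$ flies with velocity $V=v-\frac h2\nabla U(x)$ to $x_h=x+hV$. Its discrete energy is
$$\mathcal E(z,h)=\tfrac12|V|^2+\tfrac12\big(U(x)+U(x_h)\big).$$
At every step we draw $\ell\sim\mathrm{Exp}(1)$ and solve
$$\mathcal E(z,h)+\beta h-\tfrac18Jh^2=H(z)+\ell \tag{1.1}$$
for $h$, where $\beta$ and $J$ are scalar parameters. In a Metropolis test the threshold $\ell$ decides whether a step of a given size is taken. Here it decides how long the step is.

If the left side of (1.1) increases in $h$, the step needs no correction. We solve (1.1) by bisection and add a check that makes the implemented step exactly invariant in all cases. In our regime this check fails with negligible probability.

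Let the initial law $\nu$ satisfy $\|d\nu/d\pi\|_{L^2(\pi)}\le M_2$. Theorem 1 states that accuracy $\varepsilon$ is reached after
$$\tilde O\Big(\sqrt\kappa\,\big((dD)^{1/4}+D^{1/2}\big)\log(2/\varepsilon)\Big),\qquad D=\log(3M_2/\varepsilon),\tag{1.2}$$
gradient evaluations. Here $\tilde O$ hides powers of $\log(\kappa dD)$, and also powers of $\log(1/\varepsilon)$ when $\varepsilon$ is not displayed. From a warm start, (1.2) is $\tilde O(\sqrt\kappa\,d^{1/4})$. From a Gaussian at an approximate minimizer it is $\tilde O(\sqrt{\kappa d})$.

### 1.2. Ingredients of the proof

*(a) A symmetry of the discrete energy.* Both $\mathcal E$ and its derivative in $h$ are unchanged when a step is reversed (Lemma 2.1). The joint density of the state and the step size is a function of these two quantities and $h$. It is therefore reversible, and nothing has to be rejected.

*(b) Concentration.* The derivative $\partial_h\mathcal E$ is typically as large as $hLd$. It is, however, within about $hL\sqrt{dD}$ of a deterministic value, outside a set of mass $e^{-D}$ (Section 3). The term $Jh^2/8$ removes this value. For $\beta\approx\sqrt L\,(dD)^{1/4}$ the left side of (1.1) then increases at nearly the constant rate $\beta$.

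*(c) Memoryless steps.* By (b), step sizes are nearly exponential. Hence the state after a random number of steps has nearly the same law as the state at a random physical time (Section 4).

*(d) A shadow path.* We construct a path close to the Verlet trajectory whose acceleration is at all times minus a convex combination of the computed gradients (Section 5). Convexity of $U$ can then be applied where the gradients were actually evaluated.

*(e) A virial identity.* We test the shadow path against the Brenier map from its time-averaged law to $\pi$. This bounds the relative entropy of the position by that of the velocity (Theorem 2). Two error terms of order $h^2Ld$ appear, and they cancel by (b).

### 1.3. Sketch of the proof of Theorem 1

Every step preserves the Gibbs measure, so relative entropy never increases. Each refreshment removes the relative entropy of the velocity. Suppose the initial density is at most $e^K$. Then among polylogarithmically many transitions there is one that ends with velocity entropy much smaller than $K$. By (e), the position entropy is then also much smaller than $K$, and after discarding a small mass the density is at most $e^{K/2}$. About $\log K$ halvings bring the chain within $1/4$ of $\pi$. A standard decomposition gives accuracy $\varepsilon$.

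### 1.4. The role of Hessian regularity

In [1, 2, 3] the step size is fixed. The energy errors of a whole trajectory must then have a small sum, and a Lipschitz Hessian supplies the cancellation. With (1.1), each error is compensated within the step that creates it. Only a one-step estimate is needed, and a Lipschitz gradient is enough for that.

### 1.5. Relation to the literature

*Exactly invariant Verlet chains.* Let $L_H$ be the Lipschitz constant of the Hessian. For the operator norm, [1] and [2] obtain $\tilde O(\sqrt{\kappa d}+\sqrt{L_H}(d/m)^{3/4})$. For the Frobenius norm, Oberdörster [3] obtains $\tilde O((\sqrt\kappa+\sqrt{L_H}\,m^{-3/4})d^{1/4})$ from warm starts and high-probability domains. Theorem 1 attains the first term of each bound without the second. To our knowledge it is the first $\sqrt\kappa$ bound on the whole class for an exactly invariant discretization of Hamiltonian dynamics.

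*Other accelerated samplers.* The event-driven proximal samplers of [9, 10] attain $\tilde O(\sqrt\kappa\,d^{1/4})$ from a warm start. Their implementations approximate conditional draws and event rates, and the warm-start bound of [10] grows at least linearly in $\log M_2$. Known cold-start bounds include $\tilde O(\kappa^{2/3}d^{1/3})$ [11], $\tilde O(\kappa^{6/7}d^{1/4})$ [10], and the $\tilde O(d\sqrt\kappa)$ bound of Lu and Luo reported in [1, Section 1.5]. Ours improves the last of these for all $\kappa$, and all three when $\kappa\ge d$. At fixed $\kappa$, approximate samplers can have subpolynomial dimension dependence [12, 13], so we do not claim that $d^{1/4}$ is optimal among all algorithms.

*Choosing the step.* Determining the step by conservation of a discrete energy goes back to Lee [14] and to Kane, Marsden and Ortiz [15]. We have not seen it used to preserve a Gibbs measure. The level $H+\ell$ is Neal's slice variable [16, 17], and ending a flight at an integrated rate is the mechanism of the bouncy particle sampler [21]. Reversibility checks for adaptive step sizes appear in [17, 18, 19, 20].

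*Entropic hypocoercivity.* Pairing the velocity with the displacement of a Brenier map is due to Lu [5]. Mitra, Srinivasan, Wang and Wibisono [6] applied the idea to exact randomized HMC by averaging in time, and [1, 2] discretized it for a fixed step. We use a single Brenier map, for a smoothed and time-averaged law, which allows the step to depend on the state.

### 1.6. Organization

Section 2 defines the chain and states the results. Section 3 proves the concentration estimates, and Section 4 applies them to one transition. Section 5 constructs the shadow path. Sections 6 and 7 prove Theorems 2 and 1, respectively. Section 8 lists open problems.

## 2. Setting and main results

### 2.1. Notation and assumptions

Our only assumption on the target is the following.

**(A)** $U:\mathbb R^d\to\mathbb R$ is $m$-strongly convex and $\nabla U$ is $L$-Lipschitz, with $0<m\le L$.

The Hessian then exists almost everywhere. Let $\varphi$ be the standard Gaussian law on $\mathbb R^d$, $\mu=\pi\otimes\varphi$, and $S(x,v)=(x,-v)$. Put
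$$\mathcal I=\mathbb E_\pi|\nabla U|^2=\mathbb E_\pi\operatorname{tr}\nabla^2U\le Ld.$$
The Bregman divergence $\mathsf B(y,x)=U(y)-U(x)-\langle\nabla U(x),y-x\rangle$ satisfies
$$\mathsf B(y,x)\ge\max\Big\{\tfrac m2|y-x|^2,\ \tfrac1{2L}|\nabla U(y)-\nabla U(x)|^2\Big\}.\tag{2.1}$$

For random vectors $Y,W$ let $\mathcal V(W|Y)=\mathbb E\,\mathrm{KL}(\mathrm{Law}(W|Y)\,\|\,\varphi)$. If $(Y,W)\sim q$ we also write $\mathcal V(q)$. With $q_x$ the position marginal of $q$, the chain rule reads
$$\mathrm{KL}(q\|\mu)=\mathrm{KL}(q_x\|\pi)+\mathcal V(q).\tag{2.2}$$
The letters $C$ and $c$, and the constants implied by $O(\cdot)$, are absolute.

### 2.2. Velocity Verlet and its discrete energy

For $z=(x,v)$ and $h\ge0$ put
$$g_0=\nabla U(x),\quad V=v-\tfrac h2g_0,\quad x_h=x+hV,\quad g_h=\nabla U(x_h),\quad \Phi_h(z)=\big(x_h,\,V-\tfrac h2g_h\big).$$
The map $S\Phi_h$ is an involution that preserves Lebesgue measure. The discrete energy $\mathcal E$ is as in Section 1.1, and $\mathcal E(z,0)=H(z)$.

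**Lemma 2.1 (Symmetry).** *We have*
$$\partial_h\mathcal E(z,h)=\tfrac12\langle g_h-g_0,V\rangle-\tfrac h4\langle g_0,g_h\rangle.\tag{2.3}$$
*Both $\mathcal E$ and $\partial_h\mathcal E$ take the same value at $(z,h)$ and at $(S\Phi_hz,h)$.*

*Proof.* Since $\partial_hV=-\frac12g_0$ and $\partial_hx_h=V-\frac h2g_0$, differentiation gives (2.3). The step of size $h$ from $S\Phi_hz$ flies from $x_h$ to $x$ with velocity $-V$. So reversal exchanges $x$ with $x_h$ and changes the sign of $V$. Neither $\mathcal E$ nor the right side of (2.3) is affected. ∎

The next proposition shows the mechanism in its pure form. It needs no convexity and is not used later.

**Proposition 2.2 (A step without rejections).** *Let $U\ge0$ have an $L$-Lipschitz gradient, with $e^{-U}$ integrable, and let $\beta>0$. For each $z$ and $\ell>0$ the equation*
$$e^{Lh^2/2}\mathcal E(z,h)+\beta h=H(z)+\ell$$
*has a unique solution $h>0$. If $z\sim\mu$ and $\ell\sim\mathrm{Exp}(1)$ are independent, then $\Phi_h(z)\sim\mu$.*

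*Proof.* Call the left side $f(z,h)$. Since $U\ge0$, we have $|\nabla U|^2\le2LU$, so (2.3) gives $\partial_h\mathcal E\ge-Lh\,\mathcal E$. Hence $\partial_hf\ge\beta$, and $f(z,0)=H(z)$.

The pair $(z,h)$ therefore has density proportional to $e^{-f}\partial_hf$. By Lemma 2.1 this density is invariant under the volume-preserving map $(z,h)\mapsto(S\Phi_hz,h)$. Thus $S\Phi_hz\sim\mu$, and $S$ preserves $\mu$. ∎

### 2.3. The chain

Fix $\bar h,\beta>0$, $J\in\mathbb R$ and $j,n\in\mathbb N$. Define the *clock*
$$\mathcal A(z,h)=\mathcal E(z,h)+\beta h-\tfrac18Jh^2 .$$
For $E\in\mathbb R$, let $\mathsf h(z,E)$ be the result of the following bisection. Start from $[0,\bar h]$. Repeat $j$ times: keep the left half if $\mathcal A(z,\cdot)>E$ at the midpoint, and the right half otherwise. Return the midpoint of the final interval.

**Definition 2.3 (One step).** From $z$, draw $\ell\sim\mathrm{Exp}(1)$ and put
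$$E=H(z)+\ell,\qquad h=\mathsf h(z,E),\qquad z^*=S\Phi_hz .$$
If $H(z^*)<E$ and $\mathsf h(z^*,E)=h$, move to $\Phi_hz$ (accept). Otherwise move to $Sz$ (reject).

A step costs one new gradient and at most $2j+1$ new values of $U$.

**Definition 2.4 (One transition).** From a position $x$:

1. Draw $v\sim\varphi$, and draw an integer uniformly from $\{1,\dots,n\}$.
2. Take that many steps of Definition 2.3 from $(x,v)$, and discard the velocity.
3. Take one step of the Metropolis-adjusted Langevin algorithm (MALA). That is, draw a new velocity from $\varphi$, propose the position given by $\Phi_\sigma$ with $\sigma=\sqrt2\,\bar h$, and accept it with probability $1\wedge e^{-\Delta H}$, where $\Delta H$ is the change in $H$.

We write $P$ for the resulting kernel on $\mathbb R^d$.

**Lemma 2.5 (Invariance).** *For all values of the parameters, each step preserves $\mu$, and $\pi P=\pi$.*

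*Proof.* If $z\sim\mu$, then $(z,E)$ has density proportional to $e^{-E}\mathbf 1\{H(z)<E\}$. Given $E$, the point $z$ is thus uniform on $\{H<E\}$.

Fix $E$. For each of the $2^j$ possible values of $h$, consider the set
$$\{z:\ H(z)<E,\ H(S\Phi_hz)<E,\ \mathsf h(z,E)=\mathsf h(S\Phi_hz,E)=h\}.$$
These sets are disjoint, and the volume-preserving involution $S\Phi_h$ maps the set with index $h$ onto itself. So the map that equals $z^*$ on their union, and the identity elsewhere, preserves the uniform law on $\{H<E\}$. A step is this map followed by $S$. Finally, MALA preserves $\pi$. ∎

### 2.4. Main results

Let $\varepsilon\in(0,1)$ and $M_2\ge1$, and let $C_0$ be a sufficiently large absolute constant. Put
$$D=\log(3M_2/\varepsilon),\qquad\Lambda=\log(C_0\kappa dD),\qquad\Gamma=\Lambda^3D,\qquad\Theta=\sqrt{d\Gamma}+\Gamma,\qquad\delta=\Lambda^{-4}.$$
We use the parameters
$$\bar h=\frac{1}{\Lambda^4\sqrt{L\Theta}},\qquad\beta=\frac{\Lambda^2}{\bar h},\qquad j=\lceil\Lambda^2\rceil,\qquad n=\big\lceil\Lambda^{12}\sqrt{\kappa\Theta}\,\big\rceil,\qquad|J-\mathcal I|\le L\Theta .\tag{2.4}$$

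**Theorem 1 (Mixing).** *Assume (A) and (2.4). If $\|d\nu/d\pi\|_{L^2(\pi)}\le M_2$, then*
$$\mathrm{TV}(\nu P^N,\pi)\le\varepsilon\qquad\text{for}\quad N=\lceil2\Lambda\rceil\,\lceil\Lambda^4\rceil\,\lceil\log_2(2/\varepsilon)\rceil .$$
*On every run, these $N$ transitions use at most*
$$\Lambda^{19}\sqrt\kappa\,\big((dD)^{1/4}+D^{1/2}\big)\log(2/\varepsilon)$$
*gradient evaluations, and at most $C\Lambda^2$ times as many function evaluations.*

**Remark 2.6 (The parameter $J$).** One gradient evaluation suffices to set $J$. Let $\tilde X\sim\nu$ be independent of the chain and take $J=|\nabla U(\tilde X)|^2$. By Lemma 3.1 with $t=2D$ and the Cauchy–Schwarz inequality, this satisfies (2.4) with probability at least $1-\varepsilon/3$. If $\Gamma\ge d$, then $J=0$ satisfies (2.4), because $\mathcal I\le Ld$.

**Remark 2.7 (Gaussian starts).** Let $x_*$ be the minimizer of $U$, let $L|\hat x-x_*|^2\le1$, and let $\nu=\mathcal N(\hat x,(2L)^{-1}\mathrm{Id})$. Then $M_2=e(2\kappa)^{d/2}$ is admissible [1, Remark 2.5]. So Theorem 1 applies with $J=0$ and gives $\tilde O(\sqrt{\kappa d})$ gradient evaluations. Accelerated gradient descent finds $\hat x$ from $x_0$ with $O(\sqrt\kappa\log(2+\kappa L|x_0-x_*|^2))$ gradients.

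Theorem 1 rests on the following estimate for one transition.

**Theorem 2 (Velocity entropy controls position entropy).** *Assume (A) and (2.4). Let $0\le K\le2D$ and let $\nu$ be a law with $\nu\le e^K\pi$. In a transition from $\nu$, let $q$ be the law of the position and velocity at the end of stage 2. Then there is a law $\bar\nu$ such that*
$$\mathrm{TV}(\nu P,\bar\nu)\le C\delta,\qquad\mathrm{KL}(\bar\nu\|\pi)\le C\Lambda\big(\mathcal V(q)+\delta(K+\Lambda^2)\big).$$

## 3. Concentration along a Verlet step

Rescaling positions and step sizes by $\sqrt L$, and $J$ by $1/L$, leaves the chain unchanged. From now on $L=1$ and $m=1/\kappa$.

The constants $C,c$ do not depend on $C_0$, so we may assume that $\Lambda$ exceeds any given absolute constant. Call a quantity *moderate* if it is at most $e^{C\Lambda}$, and *negligible* if it is at most $Ce^{-c\Lambda^2}$. The numbers $\kappa,d,\Theta,n,\beta$ and $1/\bar h$ are moderate. A moderate quantity times a negligible one is negligible, and a negligible quantity is at most $\delta$.

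Put $w=\Lambda^2\bar h$ and $R=C_1\sqrt{d+\Gamma}$, where $C_1$ is a large absolute constant. Then
$$w^2\Theta=\delta,\qquad R\le C\Theta,\qquad w^2R\le C\delta,\qquad\beta=\Lambda^4/w .\tag{3.1}$$

### 3.1. Two tail bounds

The first bound follows the method of Bobkov and Ledoux [22]. An upper tail bound of this kind appears in [23].

**Lemma 3.1.** *For $t\ge1$, $\ \pi\big(\big||\nabla U|-\sqrt{\mathcal I}\big|>C\sqrt t\big)\le e^{-t}$.*

*Proof.* By (2.1), applied at the midpoint of $x$ and $y$,
$$\tfrac12U(x)+\tfrac12U(y)-U\big(\tfrac{x+y}2\big)\ge\tfrac18|\nabla U(x)-\nabla U(y)|^2 .$$
Suppose that the values of $|\nabla U|$ on two sets $A$ and $B$ differ by at least $r$. The Prékopa–Leindler inequality then gives $\pi(A)\pi(B)\le e^{-r^2/4}$. So $|\nabla U|$ deviates from its median by $r$ with probability at most $4e^{-r^2/4}$. In particular the median is within $C$ of $\sqrt{\mathcal I}$. ∎

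**Lemma 3.2.** *Let $e^{-\Psi}$ be a probability density on $\mathbb R^d$ with $\nabla\Psi$ $1$-Lipschitz, and let $W:\mathbb R^d\to\mathbb R^d$ be $A$-Lipschitz. For $t>0$, with probability at least $1-2e^{-t}$,*
$$\big|\langle W,\nabla\Psi\rangle-\operatorname{div}W\big|\le CA\sqrt{t(d+t)}\,\Big(1+\frac{|W|^2}{A^2(d+t)}\Big).$$

*Proof.* Let $|\theta|A\le\frac12$. The map $x\mapsto x-\theta W(x)$ is a bi-Lipschitz bijection. Its Jacobian satisfies
$$\log\det(\mathrm{Id}-\theta\nabla W)\ge-\theta\operatorname{div}W-\theta^2dA^2 .$$
Changing variables and using the Lipschitz bound on $\nabla\Psi$,
$$1=\int e^{-\Psi(x-\theta W)}\det(\mathrm{Id}-\theta\nabla W)\,dx\ \ge\ \mathbb E\exp\Big(\theta\big(\langle W,\nabla\Psi\rangle-\operatorname{div}W\big)-\tfrac{\theta^2}2|W|^2-\theta^2dA^2\Big).$$
Apply Markov's inequality with $\theta=\pm\frac1{2A}\sqrt{t/(d+t)}$. ∎

### 3.2. Regular points

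For a pair $(x,\eta)$ and real numbers $b,\alpha$, write
$$g=\nabla U(x),\qquad u=b\eta-\alpha g,\qquad g'=\nabla U(x+u).$$

**Definition 3.3.** Let $C_2$ be a large absolute constant. The pair $(x,\eta)$ is *regular* if $|g|,|\eta|\le R$ and, for all $|b|\le w$ and $|\alpha|\le w^2$,
$$\big||g'|^2-\mathcal I\big|\le C_2\Theta,\qquad\big|\langle g,g'\rangle-\mathcal I\big|\le C_2\Theta,\qquad\big|\langle g'-g,\eta\rangle-b\,\mathcal I\big|\le C_2w\Theta .\tag{3.2}$$
A triple $(x,\eta_1,\eta_2)$ is *regular* if $(x,\eta_1\cos\phi+\eta_2\sin\phi)$ is regular for every $\phi$.

Regularity is invariant under $S$. The case $b=\alpha=0$ gives $\big||g|^2-\mathcal I\big|\le C_2\Theta$.

**Lemma 3.4.** *Under $\pi\otimes\varphi\otimes\varphi$, a triple is regular with probability at least $1-e^{-\Gamma}$. In particular, the same holds for pairs under $\mu$.*

*Proof.* First fix $b,\alpha,\phi$, so that $(x,\eta)\sim\mu$. Each statement below holds outside an event of probability $Ce^{-2\Gamma}$.

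By Lemma 3.1 and Gaussian concentration, $|g|,|\eta_1|,|\eta_2|\le R/2$. Hence $|u|\le CwR$.

*The first bound.* Let $y$ be the position at time $b$ of the exact Hamiltonian flow from $(x,\eta)$. Then $y\sim\pi$. By Gronwall's lemma and (3.1), $|y-x-u|\le Cw^2R\le1$. Lemma 3.1, applied to $y$, gives $\big||g'|-\sqrt{\mathcal I}\big|\le C\sqrt\Gamma$. Since $\mathcal I\le d$, it follows that $|g'|^2=\mathcal I+O(\Theta)$. Likewise $|g|^2=\mathcal I+O(\Theta)$.

*The second bound.* We have $|g'-g|^2\le Cw^2R^2\le C\Theta$ by (3.1). Polarization gives $\langle g,g'\rangle=\mathcal I+O(\Theta)$.

*The third bound.* Apply Lemma 3.2 in the variable $x$, with $\eta$ fixed, $\Psi=U+\text{const}$, $W=g'$ and $A=2$. Here
$$\operatorname{div}W=\operatorname{tr}\nabla^2U(x+u)+O(w^2d),\qquad w^2d\le\Theta .$$
Therefore
$$\operatorname{tr}\nabla^2U(x+u)=\langle g,g'\rangle+O(\Theta)=\mathcal I+O(\Theta).$$
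Now apply Lemma 3.2 in the variable $\eta$, with $x$ fixed, $e^{-\Psi}$ the Gaussian density, $W=g'-g$ and $A=w$. This gives
$$\langle g'-g,\eta\rangle=b\operatorname{tr}\nabla^2U(x+u)+O(w\Theta)=b\,\mathcal I+O(w\Theta).$$

*Uniformity.* When $|g|,|\eta_1|,|\eta_2|\le R/2$, the left sides of (3.2) are Lipschitz in $(b,\alpha,\phi)$ with a moderate constant. It therefore suffices to take a union bound over a net of moderate size. This is possible because $\Gamma\ge\Lambda^3$. ∎

**Corollary 3.5.** *Let $z=(x,\eta)$ be regular, $|b|\le w$, $|\alpha|\le w^2$ and $0\le h\le w$. Then:*

1. $\mathsf B(x+u,x)=\frac12b^2\mathcal I+O(\delta)$;
2. $|H(\Phi_hz)-H(z)|\le C\delta$;
3. $|\partial_h\mathcal A(z,h)-\beta|\le\delta\beta$.

*Moreover, for every Borel set $B$,*
$$\mu(z\text{ regular},\ \Phi_hz\in B)\le2\mu(B).\tag{3.3}$$

*Proof.* For $\theta\in[0,1]$, use (3.2) with $(\theta b,\theta\alpha)$ in place of $(b,\alpha)$. Together with $w^2\Theta=\delta$ this gives
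$$\langle\nabla U(x+\theta u)-g,\,u\rangle=\theta b^2\mathcal I+O(\delta).$$
Integration in $\theta$ proves (1).

For a Verlet step take $b=h$ and $\alpha=h^2/2$, so that $u=hV$. Expanding the kinetic energies,
$$H(\Phi_hz)-H(z)=\tfrac{h^2}8\big(|g'|^2-|g|^2\big)+\mathsf B(x+u,x)-\tfrac12\langle g'-g,u\rangle .$$
The first term is $O(\delta)$, and the other two cancel up to $O(\delta)$. This proves (2).

By (2.3) and (3.2),
$$\partial_h\mathcal E=\tfrac12\langle g'-g,\eta\rangle-\tfrac h4\langle g'-g,g\rangle-\tfrac h4\langle g,g'\rangle=\tfrac h4\mathcal I+O(w\Theta).$$
Since $|J-\mathcal I|\le\Theta$, we get $\partial_h\mathcal A=\beta+O(w\Theta)$. By (3.1), $w\Theta=\delta\beta/\Lambda^4$, and (3) follows.

Finally, (3.3) follows from (2), because $\Phi_h$ preserves Lebesgue measure. ∎

## 4. The steps of one transition

In Sections 4 to 6, $\nu$ and $K$ are as in Theorem 2. Put $\bar K=K+\Lambda^2$, so that $\Gamma\ge5\bar K$.

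Let $Z_0\sim\nu\otimes\varphi$ and take $n$ steps of Definition 2.3. Denote the states by $Z_k=(X_k,v_k)$, the thresholds by $\ell_k$, and the proposed step sizes by $h_k$. Put
$$t_k=\sum_{i<k}h_i,\qquad T=n/\beta\ge\Lambda^6\sqrt\kappa .$$
Then $q=\frac1n\sum_{k<n}\mathrm{Law}(Z_{k+1})$. By Lemma 2.5, $\mathrm{Law}(Z_k)\le e^K\mu$ for all $k$.

The bisection divides $[0,\bar h]$ into cells of negligible length $\iota=2^{-j}\bar h$. Write $[s]$ for the midpoint of the cell that contains $s$.

### 4.1. Acceptance of every step

Let $\mathcal G$ be the event that $Z_0,\dots,Z_n$ are regular, all $n$ steps are accepted, and $|t_n-T|\le4\delta T$.

**Lemma 4.1.** *The probability that some $Z_k$ is irregular or some step is rejected is negligible. Moreover $\mathbb P(\mathcal G^c)\le2\delta$.*

*Proof.* Consider one step from $z=Z_k$. The point $z$ is irregular with probability at most $e^{K-\Gamma}$. By (3.3) and a union bound over the $2^j$ possible step sizes, the probability that $z$ is regular and $z^*$ is not is at most $2^{j+1}e^{K-\Gamma}$. Both quantities are negligible.

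Let $z$ be regular and put $f=\mathcal A(z,\cdot)$. By Corollary 3.5(3), $f$ increases on $[0,\bar h]$, by at least $\Lambda^2/2$ in total. Outside an event of probability $e^{-\Lambda^2/2}$, the equation $f=E$ therefore has a root $h^\circ$, and $h=[h^\circ]$.

By (2.3), for regular points the derivative of the clock is $M$-Lipschitz on $[0,\bar h]$, with a moderate constant $M$. Given $z$, the level $E$ has density at most $1$. So the probability that $E$ lies within $M\iota^2$ of the value of $f$ at some cell endpoint is at most $2(2^j+1)M\iota^2$, which is negligible.

Exclude all these events, and put $f^*=\mathcal A(z^*,\cdot)$. By Lemma 2.1, $f^*(h)=f(h)$ and $(f^*)'(h)=f'(h)$. Hence $|f^*-f|\le M\iota^2/4$ at the endpoints $h\pm\iota/2$, and so
$$f^*(h-\iota/2)<E<f^*(h+\iota/2).$$
As $z^*$ is regular, $f^*$ is increasing. Thus $H(z^*)=f^*(0)<E$, and bisection from $z^*$ returns $h$. The step is accepted. A union bound over the steps proves the first claim.

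Outside the excluded events, Corollary 3.5(3) gives
$$\frac{\ell_k}{1+\delta}\le\beta h_k^\circ\le\frac{\ell_k}{1-\delta},\qquad|h_k-h_k^\circ|\le\iota .$$
Since $n\ge\delta^{-3}$, Chebyshev's inequality gives $|\sum_k\ell_k-n|\le\delta n$ with probability at least $1-\delta$. On this event $|t_n-T|\le4\delta T$. ∎

### 4.2. The state at a random time

Let $\vartheta$ be the continuous function that vanishes outside $[0,(1-4\delta)T]$, equals $1$ on $[\delta T,(1-5\delta)T]$, and is linear on the two remaining intervals. Put $\chi=\vartheta^2/\int\vartheta^2$. Then
$$\chi\le\frac2T,\qquad\int\Big|\chi-\frac{\mathbf 1_{[0,T]}}T\Big|\le C\delta,\qquad\int\frac{(\chi')^2}{\chi}\le\frac C{\delta T^2}\le\frac{C\delta^2}\kappa .\tag{4.1}$$

Let $\mathbb P^*$ be the law under which the trajectory is conditioned on $\mathcal G$ and $\tau$ is an independent time with density $\chi$. Under $\mathbb P^*$, define $k$ by $t_k\le\tau<t_{k+1}$, and put
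$$(Y,W)=\Phi_{[\tau-t_k]}(Z_k),\qquad p=\mathrm{Law}(Y,W).$$

**Lemma 4.2.** *We have $p\le e^{\bar K}\mu$, $\ \mathrm{TV}(p,q)\le C\delta$, and $\mathcal V(p)\le\mathcal V(q)+C\delta\bar K$.*

*Proof.* By Lemma 4.1, (4.1) and (3.3), every Borel set $B$ satisfies
$$p(B)\le\frac4T\sum_{k<n}\int_0^{\bar h}\mathbb P\big(Z_k\text{ regular},\ \Phi_{[s]}Z_k\in B\big)\,ds\le8\Lambda^2e^K\mu(B).$$
This proves the first claim.

For the second, define a measure $\mathsf o$ by
$$\mathsf o(B)=\frac\beta n\sum_{k<n}\mathbb E\int_0^{h_k}\mathbf 1_B(\Phi_{[s]}Z_k)\,ds .$$
Condition on a regular $Z_k=z$ and put $f=\mathcal A(z,\cdot)-H(z)$. Up to a negligible error, $\mathbb P(h_k>s\,|\,Z_k)=e^{-f(s)}$. So the $k$-th term of $\mathsf o$ gives the point $\Phi_{[s]}z$ the weight $\beta e^{-f(s)}ds$. An accepted step gives the same point the weight $f'(s)e^{-f(s)}ds$. By Corollary 3.5(3), the two weights differ by at most $2\delta$ in $L^1$. Rejections and irregular points contribute a negligible amount. Hence $\mathsf o$ and $q$ differ by at most $C\delta$ in total variation norm.

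In particular, $\mathsf o$ has mass at most $1+C\delta$. Its part coming from $\mathcal G$ has mass $\mathbb E[t_n\mathbf 1_{\mathcal G}]/T\ge1-C\delta$, so restricting to $\mathcal G$ changes $\mathsf o$ by at most $C\delta$. On $\mathcal G$, the weight $T^{-1}\mathbf 1_{[0,t_n]}$ is within $C\delta$ of $\chi$ in $L^1$. This proves the second claim.

For the third, let $\theta=\mathrm{TV}(p,q)$, which we may assume positive. Write
$$p=(1-\theta)r+\theta p',\qquad q=(1-\theta)r+\theta q'$$
with probability laws $r,p',q'$. The functional $\mathcal V$ is convex, and $\mathcal V(p')\le\mathrm{KL}(p'\|\mu)\le\bar K+\log(1/\theta)$. Conditioning on the mixture label increases $\mathcal V$ by a conditional mutual information, which is at most the entropy of the label. Thus $(1-\theta)\mathcal V(r)\le\mathcal V(q)+\theta\log(e/\theta)$. Altogether,
$$\mathcal V(p)\le\mathcal V(q)+\theta\bar K+2\theta\log(e/\theta).$$
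Now use $\theta\le C\delta$ and $\log(1/\delta)\le\bar K$. ∎

## 5. A shadow path

Fix a trajectory in $\mathcal G$ and put $a=\bar h^2=\sigma^2/2$. From here on, $g_k=\nabla U(X_k)$. Let $\bar x(t)$ be the polygon with $\bar x(t_k)=X_k$. Its velocity on $(t_k,t_{k+1})$ is $V_k=v_k-\frac{h_k}2g_k$. Put $c_k=(h_{k-1}+h_k)/2$, with $h_{-1}=h_n=0$. Then
$$V_k-V_{k-1}=-c_kg_k,\qquad|g_{k+1}-g_k|\le2Rh_k .$$

We spread each impulse $c_kg_k$ over nearby times so that the total weight at every time is exactly one. The construction is in the spirit of the Skorokhod embedding of Bertoin and Le Jan [29].

**Lemma 5.1.** *There are weights $\omega_i(t)\ge0$ with $\sum_{i=0}^n\omega_i(t)=1$, and a $C^2$ path $y$ on $[0,t_n]$, with the following properties. Put $F(t)=\sum_i\omega_i(t)g_i$.*

1. *$\ddot y=-F$ and $y(t_i)=X_i-aF(t_i)$.*
2. *For $r>0$, $\ \sum_{|t_i-t|\ge r}\omega_i(t)\le6\cdot3^{-r/(3\bar h)}$.*
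3. *$F$ is $3R$-Lipschitz.*
4. *If $t_k\le t<t_{k+1}$ and $(Y,W)=\Phi_{[t-t_k]}(Z_k)$, then*
$$F(t)=\nabla U(Y)+O(\bar hR),\qquad\dot y(t)=W+O(\bar h^2R),\qquad y(t)=Y-a\nabla U(Y)+O(\bar h^3R).$$

*Proof. Construction.* On $[t_k,t_{k+1}]$ put $\psi(t)=a-\frac12(t-t_k)(t_{k+1}-t)$, so that $\frac78a\le\psi\le a$. We look for a continuous $F$ such that $\psi^2F'$ is a constant $I_k$ on each interval $(t_k,t_{k+1})$, and
$$I_k-I_{k-1}=a\,c_k\big(F(t_k)-g_k\big)\quad(0\le k\le n),\qquad I_{-1}=I_n=0 .\tag{5.1}$$
Since
$$F(t_{k+1})-F(t_k)=I_k\int_{t_k}^{t_{k+1}}\psi^{-2},$$
(5.1) is a linear system for the values $F(t_k)$. Its matrix is the identity plus a weighted graph Laplacian. By the maximum principle it has a unique solution, and each $F(t_k)$ is a convex combination of the $g_i$, with weights that do not depend on the $g_i$. Between nodes, $F$ is a convex combination of the two neighbouring values. This defines the $\omega_i$. Put $y=\bar x-\psi F$.

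*Proof of (1).* Between nodes, $\psi''=1$ and $(\psi F)''=\psi''F+(\psi^2F')'/\psi=F$. At an interior node $t_k$, the derivative $\psi'$ jumps by $-c_k$, and $\psi F'$ jumps by $c_k(F(t_k)-g_k)$. So $(\psi F)'$ jumps by $-c_kg_k$, as does the velocity of $\bar x$. Thus $\dot y$ is continuous and $\ddot y=-F$. The second identity holds because $\psi(t_i)=a$.

*Proof of (2).* Fix $s\le t_n$. The function $u(t)=\sum_{t_i\ge s}\omega_i(t)$ solves (5.1) with the scalar data $\mathbf 1\{t_i\ge s\}$ in place of the $g_i$, and $0\le u\le1$. For $t_k<s$ we have $I_k=a\sum_{i\le k}c_iu(t_i)\ge0$, so $u$ is nondecreasing on $[0,s]$. For $t<t'<s$, with $t'$ not a node,
$$u'(t')\ge\frac{u(t)}a\sum_{t\le t_i\le t'}c_i\ \ge\ \frac{u(t)}a\,(t'-t-\bar h).$$
Integrating over $t'\in[t+\bar h,t+3\bar h]$ gives $u(t+3\bar h)\ge3u(t)$ whenever $t+3\bar h\le s$. Hence $u(t)\le3^{1-(s-t)/(3\bar h)}$. The tail to the left is symmetric.

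*Proof of (3).* Let $e$ be a unit vector, and suppose that $\langle e,I_k\rangle$ has a positive maximum at $k$. By (5.1),
$$\langle e,F(t_k)-g_k\rangle\ge0\ge\langle e,F(t_{k+1})-g_{k+1}\rangle .$$
Therefore
$$h_ka^{-2}\langle e,I_k\rangle\le\langle e,F(t_{k+1})-F(t_k)\rangle\le\langle e,g_{k+1}-g_k\rangle\le2Rh_k .$$
So $|I_k|\le2a^2R$ for all $k$, and $|F'|\le2(8/7)^2R\le3R$.

*Proof of (4).* Put $s=t-t_k$. By (2) and $|g_i-g_k|\le2R|t_i-t_k|$, we have $F(t)=g_k+O(\bar hR)$. Also $\nabla U(Y)=g_k+O(\bar hR)$. Since $\iota\le\bar h^3$,
$$Y=\bar x(t)+\tfrac12s(h_k-s)g_k+O(\bar h^3R),\qquad W=v_k-sg_k+O(\bar h^2R).$$
Compare these with
$$y=\bar x-\big(a-\tfrac12s(h_k-s)\big)F,\qquad\dot y=V_k-\big(s-\tfrac{h_k}2\big)F-\psi F',$$
and use (3). ∎

## 6. Discrete entropic hypocoercivity

This section proves Theorem 2. All probabilities and expectations refer to $\mathbb P^*$, enlarged by an independent $\zeta\sim\varphi$. We write $\dot y$ and $F$ for $\dot y(\tau)$ and $F(\tau)$.

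### 6.1. The smoothed law

Define
$$X=y(\tau)+\sigma\zeta,\qquad\bar\nu=\mathrm{Law}(X),\qquad\mathsf H=\mathrm{KL}(\bar\nu\|\pi).$$
The vector $y(\tau)$ lies within a moderate distance of $x_*$, because $|X_k-x_*|\le\kappa|g_k|\le\kappa R$. So $\bar\nu$ has a bounded density and all moments, and $\mathsf H<\infty$.

By Lemma 5.1(4), $y(\tau)=Y-a\nabla U(Y)+\sigma e$, where $e$ is a function of the trajectory and $\tau$, and $|e|\le C\bar h^2R\le\delta$. Put $\tilde\zeta=\zeta+e$. Since $a=\sigma^2/2$,
$$\Phi_\sigma(Y,\tilde\zeta)=(X,\zeta^*),\qquad\text{where}\quad\zeta^*=\tilde\zeta-\tfrac\sigma2\big(\nabla U(Y)+\nabla U(X)\big).\tag{6.1}$$

**Lemma 6.1.** *We have $\mathrm{TV}(\nu P,\bar\nu)\le C\delta$ and $\mathcal V(W|X)\le\mathcal V(q)+C\delta\bar K$.*

*Proof.* Replacing $\tilde\zeta$ by $\zeta$ in (6.1) changes the law of $X$ by at most $\delta$ in total variation. Replacing the law of $Y$ by $q_x$ changes it by at most $C\delta$, by Lemma 4.2. The result is the law of the proposal in stage 3 of the transition. That proposal is made from a law at most $e^K\mu$. By Lemma 3.4 and Corollary 3.5(2), it is rejected with probability at most $C\delta$. This proves the first claim.

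Since $X$ is a function of $(Y,\tilde\zeta)$,
$$\mathcal V(W|X)\le\mathcal V(W|Y,\tilde\zeta)=\mathcal V(p)+I(W;\tilde\zeta\,|\,Y),$$
where $I$ denotes mutual information. Given the trajectory and $\tau$, the vector $\tilde\zeta$ has law $\mathcal N(e,\mathrm{Id})$. So the last term is at most $\frac12\mathbb E|e|^2\le\delta^2$. Apply Lemma 4.2. ∎

### 6.2. The Brenier map

Let $\mathcal T$ be the Brenier map from $\bar\nu$ to $\pi$, and put
$$X'=\mathcal T(X),\qquad\xi=X-X',\qquad\gamma=\nabla U(X)-\nabla U(X'),\qquad G=\nabla\mathcal T(X).$$
We use three known facts.

**(B1)** *Caffarelli's contraction theorem* [24, 25]. If $\nabla^2\Psi_0\preceq A_0\mathrm{Id}$ and $\Psi_1$ is $A_1$-strongly convex, then the Brenier map from $e^{-\Psi_0}$ to $e^{-\Psi_1}$ is $\sqrt{A_0/A_1}$-Lipschitz. A convolution with $\mathcal N(0,\sigma^2\mathrm{Id})$ satisfies the first hypothesis with $A_0=\sigma^{-2}$. So $\mathcal T$ is $(\sqrt\kappa/\sigma)$-Lipschitz.

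**(B2)** *The Monge–Ampère equation* [26]. Almost everywhere, $\nabla\mathcal T$ is symmetric and positive definite, and $\bar\nu(x)=\pi(\mathcal Tx)\det\nabla\mathcal T(x)$. Hence
$$\mathsf H=\mathbb E\big[U(X)-U(X')\big]+\mathbb E\log\det G .\tag{6.2}$$

**(B3)** *The transport inequality* $\mathbb E\,\mathsf B(X,X')\le\mathsf H$ [27]. It follows from (6.2), the bound $\log\det G^{-1}\le\operatorname{tr}(G^{-1}-\mathrm{Id})$, and integration by parts against $\pi$. By (2.1),
$$\mathbb E|\xi|^2\le2\kappa\mathsf H,\qquad\mathbb E|\gamma|^2\le2\mathsf H .\tag{6.3}$$

The variables $|\xi|$, $U(X)-U(X')$, $|\dot y|$ and $|F|$ have moderate $L^4$ norms. Events of negligible probability therefore contribute negligibly to the expectations below.

**Lemma 6.2.** *Outside an event of negligible probability, the pair $(Y,\tilde\zeta)$ and the triples $(X,W,\zeta^*)$ and $(X',W,\zeta^*)$ are regular, and*
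$$|\langle\xi,W\rangle|\le4\sqrt{\bar K}\,|\xi|,\qquad|\langle\gamma,W\rangle|+|\langle\gamma,\zeta^*\rangle|\le8\sqrt{\bar K}\,|\gamma| .$$

*Proof.* Write $\lambda=\pi\otimes\varphi\otimes\varphi$. We discard three events in turn.

First, the likelihood ratio of $\mathcal N(e,\mathrm{Id})$ with respect to $\varphi$, evaluated at $\tilde\zeta$, is $\exp(\langle e,\zeta\rangle+|e|^2/2)$. It exceeds $e^{\bar K}$ with negligible probability. Off this event, Lemma 4.2 shows that the law of $(Y,W,\tilde\zeta)$ is at most $e^{2\bar K}\lambda$.

Second, discard the event that $(Y,\tilde\zeta)$ is irregular. This removes probability at most $e^{2\bar K-\Gamma}$. On what remains, (6.1) and (3.3) show that the law of $(X,W,\zeta^*)$ is at most $e^{3\bar K}\lambda$.

Third, discard the event that $(d\bar\nu/d\pi)(X)<e^{-\bar K}$, whose probability is at most $e^{-\bar K}$. On what remains, the law of $(X,W,\zeta^*)$ is at most $e^{4\bar K}\,\bar\nu\otimes\varphi\otimes\varphi$. Since $\mathcal T$ pushes $\bar\nu$ to $\pi$, the law of $(X',W,\zeta^*)$ is at most $e^{4\bar K}\lambda$.

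Regularity of both triples now follows from Lemma 3.4, as $\Gamma\ge5\bar K$. The vectors $\xi$ and $\gamma$ are functions of $X$. Under $\lambda$, each of the three inner products exceeds $4\sqrt{\bar K}$ times the norm of $\xi$ or $\gamma$ with probability at most $2e^{-8\bar K}$. This remains negligible after multiplication by $e^{3\bar K}$. ∎

### 6.3. The virial identity

Fix the trajectory and $\zeta$, and put $x_t=y(t)+\sigma\zeta$. The function
$$t\longmapsto\chi(t)\,\langle x_t-\mathcal T(x_t),\dot y(t)\rangle$$
is Lipschitz and vanishes at $0$ and at $t_n$. By Fubini's theorem, for almost every $\zeta$ the map $\mathcal T$ is differentiable at $x_t$ for almost every $t$. Integrate the derivative of this function, use $\ddot y=-F$, and take expectations. This gives
$$\mathbb E\langle\xi,F\rangle=\mathbb E\big\langle\dot y,(\mathrm{Id}-G)\dot y\big\rangle+\mathbb E\Big[\frac{\chi'(\tau)}{\chi(\tau)}\langle\xi,\dot y\rangle\Big].\tag{6.4}$$

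We have $|\dot y-W|\le\delta$ by Lemma 5.1(4). Thus Lemma 6.2, the Cauchy–Schwarz inequality, (4.1) and (6.3) bound the last term:
$$\mathbb E\Big[\frac{\chi'(\tau)}{\chi(\tau)}\langle\xi,\dot y\rangle\Big]\le C\delta\sqrt{\bar K\,\mathsf H}+\delta .\tag{6.5}$$
The next two lemmas treat the other two terms.

**Lemma 6.3 (The kinetic term).** *We have*
$$\mathbb E\big\langle\dot y,(\mathrm{Id}-G)\dot y\big\rangle\le-\mathbb E\log\det G+C\Lambda\big(\mathcal V(q)+\delta\bar K\big).$$

*Proof.* Talagrand's inequality [28] states that $W_2^2(\rho,\varphi)\le2\,\mathrm{KL}(\rho\|\varphi)$ for every law $\rho$. Apply it conditionally on $X$. On an enlarged space, we obtain $\eta\sim\varphi$, independent of $X$, with $\mathbb E|W-\eta|^2\le2\mathcal V(W|X)$. By Lemma 6.1,
$$\mathbb E|\dot y-\eta|^2\le C\big(\mathcal V(q)+\delta\bar K\big).$$

Put $A=2+\log(\sqrt\kappa/\sigma)\le C\Lambda$, and let $\mathsf g>0$ be an eigenvalue of $G$. By (B1), $A\ge2+\max(\log\mathsf g,0)$. For real $r,s$, maximizing over $r$ gives
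$$(1-\mathsf g)r^2-A(r-s)^2\le-\frac{A(\mathsf g-1)}{A+\mathsf g-1}\,s^2 .$$
We claim that the fraction is at least $\log\mathsf g$.

- For $\mathsf g\le1$, the fraction increases in $A$, and $\log\mathsf g\le2(\mathsf g-1)/(\mathsf g+1)$, which is its value at $A=2$.
- For $\mathsf g=e^\theta>1$, the claim reads $\frac1\theta-\frac1A\ge\frac1{e^\theta-1}$. It holds because $\frac1\theta-\frac1{2+\theta}=\frac1{\theta+\theta^2/2}$.

Let $r$ and $s$ be the components of $\dot y$ and $\eta$ along an eigenvector of $G$. Then $\mathbb E[s^2|X]=1$. Sum over an orthonormal eigenbasis and take expectations. ∎

**Lemma 6.4 (The force term).** *We have*
$$\mathbb E\langle\xi,F\rangle\ge\mathbb E\big[U(X)-U(X')\big]-C\delta-C\sqrt{\delta\,\mathsf H}.$$

*Proof.* Work on the event of Lemma 6.2. Let $i$ be a node such that $b=t_i-\tau$ satisfies $|b|\le w/2$. By Lemma 5.1(2), the other nodes have negligible total weight in $F$. Put $u=X_i-X$.

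*Convexity.* Since $X_i-\xi=X'+u$, convexity at $X_i$ gives $\langle g_i,\xi\rangle\ge U(X+u)-U(X'+u)$. That is,
$$\langle g_i,\xi\rangle\ge U(X)-U(X')+\langle\gamma,u\rangle+\mathsf B(X+u,X)-\mathsf B(X'+u,X').\tag{6.6}$$

*The displacement.* By Lemma 5.1 and Taylor's formula for $y$ at $\tau$,
$$X_i=y(t_i)+aF(t_i)=y(\tau)+bW+\big(a-\tfrac{b^2}2\big)\nabla U(Y)+O(w^3R).$$
By (6.1),
$$X-y(\tau)=\sigma\zeta=\sigma\zeta^*+a\nabla U(Y)+a\nabla U(X)+O(w^3R).$$
Also $|\nabla U(Y)-\nabla U(X)|\le|Y-X|\le CwR$, because $(Y,\tilde\zeta)$ is regular. With $\alpha=a+b^2/2\le w^2$, we obtain
$$u=bW-\sigma\zeta^*-\alpha\nabla U(X)+O(w^3R).\tag{6.7}$$

*The linear term.* We have $w^2\bar K\le\delta$ and $w^2R\le C\delta$. So (6.7) and Lemma 6.2 give
$$|\langle\gamma,u\rangle|\le C\big(w\sqrt{\bar K}+w^2R\big)|\gamma|\le C\sqrt\delta\,|\gamma| .$$

*The Bregman terms.* For $x\in\{X,X'\}$ put $u_x=bW-\sigma\zeta^*-\alpha\nabla U(x)$. Both triples in Lemma 6.2 are regular, and $b^2+\sigma^2\le w^2$. So Corollary 3.5(1) gives the same value at both points:
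$$\mathsf B(x+u_x,x)=\tfrac12(b^2+\sigma^2)\,\mathcal I+O(\delta).$$
By (6.7), $|u-u_x|\le Cw^3R+w^2|\gamma|$. The vectors $u$ and $u_x$ lie in a ball of radius $CwR$ about the origin, on which $\mathsf B(x+\cdot\,,x)$ is $CwR$-Lipschitz. Hence the two Bregman terms in (6.6) differ by at most
$$C\delta+Cw^4R^2+Cw^3R\,|\gamma|\le C\delta\,(1+|\gamma|).$$

Multiply (6.6) by $\omega_i(\tau)$ and sum over these nodes. Then take expectations and use (6.3). ∎

### 6.4. Proof of Theorem 2

Insert Lemma 6.4 into (6.2). Then use (6.4), (6.5) and Lemma 6.3. The terms in $\log\det G$ cancel, and we are left with
$$\mathsf H\le C\Lambda\big(\mathcal V(q)+\delta\bar K\big)+C\delta\sqrt{\bar K\,\mathsf H}+C\sqrt{\delta\,\mathsf H}.$$
The last two terms are together at most $\frac12\mathsf H+C\delta\bar K$. Since $\mathsf H<\infty$, it follows that $\mathsf H\le C\Lambda(\mathcal V(q)+\delta\bar K)$. The total variation bound is in Lemma 6.1. ∎

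## 7. Proof of the main theorem

We first reach a constant accuracy from every start with density at most $e^{2D}$. We then improve the accuracy and count the evaluations.

**Proposition 7.1.** *Put $N_0=\lceil2\Lambda\rceil\lceil\Lambda^4\rceil$. If $\nu\le e^{2D}\pi$, then $\mathrm{TV}(\nu P^{N_0},\pi)\le\frac14$.*

*Proof. One round.* Let $\nu\le e^K\pi$ with $K\le2D$, and consider $\lceil\Lambda^4\rceil$ transitions. Let $q_i$ be the law at the end of stage 2 in the transition from $\nu P^i$. By Lemma 2.5, the data processing inequality and (2.2),
$$\mathrm{KL}(\nu P^{i+1}\|\pi)\le\mathrm{KL}(q_i\|\mu)-\mathcal V(q_i)\le\mathrm{KL}(\nu P^i\|\pi)-\mathcal V(q_i).$$
Since $\mathrm{KL}(\nu\|\pi)\le K$, some $i<\lceil\Lambda^4\rceil$ satisfies $\mathcal V(q_i)\le\delta K$.

Apply Theorem 2 to $\nu P^i\le e^K\pi$. The later transitions increase neither total variation nor relative entropy. So the law at the end of the round is within $C\delta$ of a law $\bar\nu$ with
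$$\mathrm{KL}(\bar\nu\|\pi)\le C\Lambda\delta\,(K+\Lambda^2).\tag{7.1}$$

*Halving.* Suppose that $K\ge\Lambda^2$, and let $f=d\bar\nu/d\pi$. Then
$$\mathbb E_{\bar\nu}(\log f)^+\le\mathrm{KL}(\bar\nu\|\pi)+1 .$$
By (7.1) and Markov's inequality, the set $\{\log f>K/2-1\}$ has $\bar\nu$-mass at most $C\Lambda\delta+C/K$. Conditioning on its complement gives a law at most $e^{K/2}\pi$. Thus a round replaces $K$ by $K/2$, at a total variation cost of $C\Lambda\delta+C/K$.

Starting from $K=2D$, at most $\lceil2\Lambda\rceil-1$ rounds reach $K<\Lambda^2$. The terms $C/K$ form a geometric series, so the total cost is at most $C\Lambda^2\delta+C\Lambda^{-2}\le C\Lambda^{-2}$.

*The last round.* If $K<\Lambda^2$, the right side of (7.1) is at most $C/\Lambda$. By Pinsker's inequality, the total distance to $\pi$ after one more round is at most $C\Lambda^{-1/2}$. This is at most $\frac14$ when $C_0$ is large. ∎

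*Proof of Theorem 1. Truncation.* The set $\{d\nu/d\pi>2M_2^2/\varepsilon\}$ has $\nu$-mass at most $\varepsilon/2$. So $\nu$ is within $\varepsilon/2$ of a law $\nu'\le(4M_2^2/\varepsilon)\pi$.

*Contraction.* Put $\theta_i=\mathrm{TV}(\nu'P^{iN_0},\pi)$, and write
$$\nu'P^{iN_0}-\pi=\theta_i(\nu^+-\nu^-)$$
with mutually singular probability laws $\nu^\pm$. If $\theta_i\ge\varepsilon/2$, then
$$\nu^\pm\le(8M_2^2/\varepsilon^2)\,\pi\le e^{2D}\pi .$$
Proposition 7.1 applies to both laws and gives $\theta_{i+1}\le\theta_i/2$. The sequence $\theta_i$ is nonincreasing, so $\theta_i\le\varepsilon/2$ for $i=\lceil\log_2(2/\varepsilon)\rceil$. Hence $\mathrm{TV}(\nu P^N,\pi)\le\varepsilon$.

*The count.* The $N$ transitions use at most $N(n+1)+1$ gradients. We have
$$N\le C\Lambda^5\log(2/\varepsilon),\qquad n\le C\Lambda^{27/2}\sqrt\kappa\,\big((dD)^{1/4}+D^{1/2}\big).$$
A further factor $\Lambda^{1/2}$ absorbs the constants. Each step uses at most $2j+1\le C\Lambda^2$ function values. ∎

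## 8. Discussion and open problems

*Cold starts.* From a Gaussian start the dimension enters as $d^{1/2}$ rather than $d^{1/4}$. The clock must increase outside a set of mass $e^{-D}$, which leads to $\beta\gtrsim\sqrt L\,(dD)^{1/4}$, and $D$ is of order $d\log(2\kappa)$ for such a start. The present argument does not reach $\sqrt\kappa\,d^{1/4}$ from a cold start.

*Logarithms and tuning.* We have not optimized the power of $\Lambda$, and the parameters (2.4) are chosen for the proof. The identity behind the method holds for all parameter values. In practice $\beta$ could be lowered until the check in Definition 2.3 begins to fail. We have not studied this numerically.

*Partial refreshment.* Each step preserves $\mu$, so it can be combined with Ornstein–Uhlenbeck updates of fixed length to give an exactly invariant kinetic Langevin chain. We have analyzed only full refreshment. For partial refreshment the shadow path would have to include the noise.

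*Other integrators.* Proposition 2.2 has a general form. Suppose that $\Phi_h$ is the flow of a smooth time-dependent Hamiltonian $\mathcal H_h$ with $\mathcal H_0=H$, and that $\mathcal H_h$ increases strictly to infinity in $h$. Choose $h$ by $\mathcal H_h(\Phi_hz)=H(z)+\ell$. Along the flow, the derivative of $\mathcal H_h(\Phi_hz)$ is $(\partial_h\mathcal H_h)(\Phi_hz)$. So when $z\sim\mu$, the new point $z'$ has density proportional to
$$\int_0^\infty e^{-\mathcal H_h(z')}\,\partial_h\mathcal H_h(z')\,dh=e^{-H(z')} .$$
It would be interesting to know what higher-order symplectic integrators gain from this rule on smoother targets.
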